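# The cohomology of $\mathfrak m_0$ and $\mathfrak m_2$ from symmetric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fialowski and Millionschikov computed the cohomology of the Lie algebras of maximal class $\mathfrak m_0$ and $\mathfrak m_2$. We give one short, self-contained proof for both algebras, including the explicit cocycles, the bigraded Betti numbers and the product formula. Outside the lowest degrees, the $q$-th homology is the ring of symmetric polynomials in $q$ variables modulo the first power sum (for $\mathfrak m_0$) or the first two (for $\mathfrak m_2$). The cocycles are coefficient extractions against geometric series, and they are closed by skew-symmetry.

## 1. The theorem

The Lie algebras $\mathfrak m_0$ and $\mathfrak m_2$ have basis $e_1,e_2,\dots$ over a field $K$. Their nonzero brackets are
$$
\mathfrak m_0:\ [e_1,e_i]=e_{i+1}\ (i\ge2);\qquad
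\mathfrak m_2:\ [e_1,e_i]=e_{i+1}\ (i\ge2),\quad [e_2,e_i]=e_{i+2}\ (i\ge3).
$$
For $\mathfrak m_0$ the field is arbitrary. For $\mathfrak m_2$ we assume $\operatorname{char}K\ne2$.

For a tuple $I=(i_1,\dots,i_q)$, put $e_I=e_{i_1}\wedge\dots\wedge e_{i_q}$, and define $e^I$ in the same way from the dual basis. Both have *weight* $i_1+\dots+i_q$. The boundary operator is
$$
\partial(X_1\wedge\dots\wedge X_q)=\sum_{a<b}(-1)^{a+b-1}[X_a,X_b]\wedge X_1\wedge\cdots\widehat{X_a}\cdots\widehat{X_b}\cdots\wedge X_q,
$$
and the differential $d$ on forms is its transpose. Both preserve weight. The weight-$k$ cohomology $H^q_k$ is finite-dimensional and dual to the weight-$k$ part of the homology $H_q$. We write $H^*=\bigoplus H^q_k$. If formal series are allowed as cochains, the sum over $k$ becomes a product.

Let $E=\Lambda(e^2,e^3,\dots)$. For $r=1,2$, let $D_r$ be the degree-zero derivation of $E$ with $D_re^i=e^{i-r}$, read as $0$ when $i-r<2$.

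For $s=2,3$, call a tuple $I$, or the monomial $e^I$, **$s$-admissible** if
$$
q\ge s,\qquad s\le i_1<\dots<i_q,\qquad\text{and the last $s$ entries are consecutive integers.}
$$
Define a linear map $\omega$ on the span of the 2-admissible monomials by
$$
\omega(\xi\wedge e^i\wedge e^{i+1})=\sum_{m\ge0}(-1)^mD_1^m(\xi\wedge e^i)\wedge e^{i+1+m},
\qquad \xi\in\Lambda(e^2,\dots,e^{i-1}),
\tag{1}
$$
and write $\omega_I=\omega(e^I)$. For 3-admissible $I$, put
$$
w_I=\sum_{l\ge0}2^{-l}\,\omega\Big((D_1^2+D_2)^l(e^{i_1}\wedge\dots\wedge e^{i_{q-2}})\wedge e^{i_{q-1}+l}\wedge e^{i_q+l}\Big).
\tag{2}
$$
These sums are finite because $D_1$ and $D_2$ lower weight. Let $P_q(k)$ be the number of partitions of $k$ into exactly $q$ parts, so that $P_q(k)=0$ for $k<q$.

**Theorem** (Fialowski–Millionschikov [FM, Theorems 3.4 and 5.5]).

**(A)** *The forms $1,e^1,e^2$ and $\omega_I$, with $I$ 2-admissible, are cocycles whose classes form a basis of $H^*(\mathfrak m_0)$. For $q\ge2$,*
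$$
\dim H^q_{k+q(q+1)/2}(\mathfrak m_0)=P_q(k)-P_q(k-1).
$$

**(B)** *In $H^*(\mathfrak m_0)$, the class $[e^1]$ annihilates every class of positive degree, and $[e^2][\omega_I]=[\omega(e^2\wedge e^I)]$. Let $2\le i\le j$, and let $\xi\in\Lambda(e^2,\dots,e^{i-1})$ and $\eta\in\Lambda(e^2,\dots,e^{j-1})$ be homogeneous. Put $\alpha=\xi\wedge e^i$, $\beta=\eta\wedge e^j$ and $\varepsilon=(-1)^{j-i+\deg\eta}$. Then, in cohomology,*
$$
\begin{aligned}
\omega(\alpha\wedge e^{i+1})\wedge\omega(\beta\wedge e^{j+1})
={}&\sum_{l=0}^{j-i+1}(-1)^l\,\omega\big(D_1^l\alpha\wedge e^{i+1+l}\wedge\beta\wedge e^{j+1}\big)\\
&+\varepsilon\sum_{m\ge1}\omega\big(D_1^{j-i+m-1}\alpha\wedge D_1^m\beta\wedge e^{j+m}\wedge e^{j+m+1}\big)\\
&-\varepsilon\sum_{m\ge1}\omega\big(D_1^{j-i+m+1}\alpha\wedge D_1^m\beta\wedge e^{j+m+1}\wedge e^{j+m+2}\big).
\end{aligned}
$$

**(C)** *The forms $1,\ e^1,\ e^2,\ e^2\wedge e^3,\ e^3\wedge e^4-e^2\wedge e^5$ and $w_I$, with $I$ 3-admissible, are cocycles whose classes form a basis of $H^*(\mathfrak m_2)$. For $q\ge3$,*
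$$
\dim H^q_{k+q(q+3)/2}(\mathfrak m_2)=P_q(k)-P_q(k-1)-P_q(k-2)+P_q(k-3).
$$

The hypotheses on $K$ include the extension to positive characteristic noted at the end of [FM]. Part (C) corrects two misprints in the arXiv text of [FM]; see Section 4.

## 2. Earlier proofs and what is new

Vergne [V] found the second cohomology of both algebras. The full theorem is due to [FM], whose proof has two stages.

1. For $\mathfrak m_0$, they construct a right inverse of $D_1$, determine $\ker D_1$, and apply Dixmier's long exact sequence for an ideal of codimension one.
2. For $\mathfrak m_2$, they apply the first stage to the nonabelian ideal $\langle e_1,e_3,e_4,\dots\rangle\cong\mathfrak m_0$. They compute the operator induced by $e_2$ on its cohomology, construct a right inverse of that operator away from one class, and determine its kernel. They then apply Dixmier's sequence again and lift the resulting classes to $\mathfrak m_2$.

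The shortest treatment of $\mathfrak m_0$ that I know is by Nikolayevsky and Tsartsaflis [NT, §3], written over $\mathbb Z_2$. It follows the first stage but omits the exact sequence. They also treat $\mathfrak m_2$ over $\mathbb Z_2$, where the answer is different. Millionschikov [M] recalls the theorem from [FM]. I know of no proof of (C) other than the original one.

**What is new is the proof.** It treats both algebras together, using an abelian ideal in each. It needs no exact or spectral sequence, no right inverses, no induced operator on cohomology and no lifting of classes. The Betti numbers follow from a description of homology as a polynomial ring, before any cocycle is examined. The forms (1) and (2) are summed in closed form in (7), after which the single quadratic identity (8) shows that the $w_I$ are cocycles. The saving is largest for $\mathfrak m_2$, where the whole second stage disappears.

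Some ingredients are borrowed. Identifying exterior powers with alternating polynomials is classical, and is familiar from the cohomology of vector fields [F, W]. Lemma 1 is the usual leading-term proof of the fundamental theorem on symmetric polynomials. Ionin and Mikhailov [IM, proof of Proposition 5.9] use alternating polynomials in two and three variables, together with a regular sequence, to compute low-degree homology of a semidirect product over $\mathbb F_5$. Lemma 2 uses the same mechanism in all degrees. Reading off products from admissible monomials is the method of [FM]. No result from these sources is assumed below.

## 3. The proof

Put $s=2$ for $\mathfrak m_0$ and $s=3$ for $\mathfrak m_2$. Then $V=\langle e_s,e_{s+1},\dots\rangle$ is an abelian ideal, on which $e_r$, for $r<s$, acts by $e_i\mapsto e_{i+r}$. Let $A_q=\Lambda^qV$. Every element of $A_q$ is a cycle.

### Step 1. Chains as polynomials

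Identify $e_I$ with the antisymmetrization of $x^I=x_1^{i_1}\cdots x_q^{i_q}$:
$$
e_I=\det\big(x_a^{\,i_b}\big)_{a,b=1}^q .
$$
Weight becomes polynomial degree. Antisymmetrization commutes with multiplication by symmetric polynomials. Hence $A_q$ is a module over the symmetric polynomials, and the derivation $e_i\mapsto e_{i+r}$ is multiplication by
$$
p_r=x_1^r+\dots+x_q^r .
$$
On $A_0=K$ we have $p_r=0$. Let $\sigma_1,\dots,\sigma_q$ be the elementary symmetric polynomials, and let $\Delta_q=e_s\wedge\dots\wedge e_{s+q-1}$.

**Lemma 1.** *The products $\Delta_q\sigma_1^{n_1}\cdots\sigma_q^{n_q}$, with $n_j\ge0$, form a basis of $A_q$. For $q\ge s$, those with $n_1=\dots=n_{s-1}=0$ are in weight-preserving bijection with the $s$-admissible $q$-tuples.*

*Proof.* Order monomials lexicographically with $x_q>\dots>x_1$. The product has the same leading term $x^I$ as $e_I$, where $I$ is obtained from $(s,\dots,s+q-1)$ by adding $n_j$ to the last $j$ entries, for each $j$. Every strictly increasing tuple with $i_1\ge s$ arises exactly once. So in each weight the products are related to the basis $e_I$ by a unitriangular matrix. The last $s$ entries of $I$ are consecutive exactly when $n_1=\dots=n_{s-1}=0$. ∎

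We have $p_1=\sigma_1$ and $p_2=\sigma_1^2-2\sigma_2$. If $\operatorname{char}K\neq2$ and $q\ge2$, it follows that $A_q$ is free of rank one over the polynomial ring $K[p_1,p_2,\sigma_3,\dots,\sigma_q]$.

### Step 2. Homology and Betti numbers

**Lemma 2.** *For $q\ge s$,*
$$
H_q\;\cong\;A_q\Big/\sum_{1\le r<s}p_rA_q\;\cong\;\Delta_q\,K[\sigma_s,\dots,\sigma_q].
$$

*Proof.* The second isomorphism follows from Step 1. We prove the first.

For $\mathfrak m_0$, a $q$-chain is $f+e_1\wedge g$ with $f\in A_q$ and $g\in A_{q-1}$. Its boundary is $p_1g$. Polynomial rings have no zero divisors, so for $q\ge2$ the cycles are $A_q$ and the boundaries are $p_1A_q$.

For $\mathfrak m_2$, a $q$-chain is
$$
c=f+e_1\wedge g_1+e_2\wedge g_2+e_1\wedge e_2\wedge h,
$$
with $f\in A_q$, $g_1,g_2\in A_{q-1}$ and $h\in A_{q-2}$. Its boundary is
$$
\partial c=(p_1g_1+p_2g_2+e_3\wedge h)-e_1\wedge p_2h+e_2\wedge p_1h .
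\tag{3}
$$
Let $q\ge3$. If $\partial c\in A_{q-1}$, then $p_1h=0$, so $h=0$. Applied to $(q+1)$-chains, this shows that the boundaries lying in $A_q$ are exactly $p_1A_q+p_2A_q$.

If $c$ is a cycle, then $h=0$ and $p_1g_1+p_2g_2=0$. Since $q-1\ge2$, the polynomials $p_1,p_2$ are independent variables of the ring over which $A_{q-1}$ is free. Thus $g_1=-p_2g$ and $g_2=p_1g$ for some $g\in A_{q-1}$. By (3), $c-\partial(e_1\wedge e_2\wedge g)\in A_q$. So every homology class is represented in $A_q$. ∎

Since $\sum_kP_q(k)t^k=t^q/\prod_{j=1}^q(1-t^j)$, Lemma 2 gives
$$
\sum_k\dim H^q_k\;t^k=\frac{t^{sq+\binom q2}}{\prod_{j=s}^q(1-t^j)}
=t^{(s-1)q+\binom q2}\prod_{j=1}^{s-1}(1-t^j)\sum_kP_q(k)t^k .
\tag{4}
$$
These are the dimension formulas in (A) and (C).

### Step 3. The cocycles

For $\varphi\in E$ we have
$$
d\varphi=e^1\wedge D_1\varphi\quad\text{for }\mathfrak m_0,\qquad
d\varphi=e^1\wedge D_1\varphi+e^2\wedge D_2\varphi\quad\text{for }\mathfrak m_2,
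\tag{5}
$$
because in each case both sides are odd derivations that agree on $e^2,e^3,\dots$. The next lemma therefore shows that $\omega_I$ is a cocycle of $\mathfrak m_0$ and $w_I$ is a cocycle of $\mathfrak m_2$.

**Lemma 3.** *$D_1\omega_I=0$ for 2-admissible $I$, and $D_1w_I=D_2w_I=0$ for 3-admissible $I$.*

*Proof.* Let $f\in\Lambda^q\langle e_2,e_3,\dots\rangle$, viewed as a polynomial, and write $[x^J]$ for the coefficient of $x^J$. For every integer tuple $J$, increasing or not,
$$
e^J(f)=[x^J]f,
\tag{6}
$$
where a factor $e^j$ with $j<2$ is read as $0$. Lowering the $a$-th superscript by $r$ thus amounts to multiplying $f$ by $x_a^r$ before taking the coefficient. Raising it by $r$ amounts to multiplying by $x_a^{-r}$. In particular, $(D_r\varphi)(f)=\varphi(p_rf)$.

Put
$$
y=x_{q-1},\qquad z=x_q,\qquad u=x_1+\dots+x_{q-2},\qquad v=x_1^2+\dots+x_{q-2}^2 .
$$
Expand (1) and (2) by the Leibniz rule, without reordering factors. In (1), $D_1$ acts on the first $q-1$ factors and contributes $u+y$. In (2), $D_1^2+D_2$ acts on the first $q-2$ factors and contributes $u^2+v$. Therefore
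$$
\omega_I(f)=[x^I]\,Sf,\qquad w_I(f)=[x^I]\,STf,
\tag{7}
$$
where $S$ and $T$ are the following power series in $1/z$:
$$
S=\sum_{m\ge0}\Big(-\frac{u+y}{z}\Big)^m=\frac z{p_1},\qquad
T=\sum_{l\ge0}\Big(\frac{u^2+v}{2yz}\Big)^l=\frac{2yz}{2yz-u^2-v}.
$$
In the monomial $x^I/z$, the variables $y$ and $z$ have equal exponents. By (6),
$$
\omega_I(p_1f)=[x^I/z]\,f=0 .
$$
For $w_I$, the identity
$$
p_2=(y+z-u)\,p_1-(2yz-u^2-v)
\tag{8}
$$
and formula (7) give
$$
w_I(p_1f)=[x^I/z]\,Tf,\qquad
w_I(p_2f)=[x^I/z]\,(y+z-u)Tf-2\,[x^I/(yz)]\,Sf .
$$
The series $Tf$ and $(y+z-u)Tf$ are skew-symmetric in $y,z$, and these variables have equal exponents in $x^I/z$. The series $Sf$ is skew-symmetric in $x_{q-2},y$, and these variables have equal exponents in $x^I/(yz)$. So all three coefficients vanish. ∎

### Step 4. The bases

*Degrees $q\ge s$.* In a term of (1) with $m\ge1$, the two largest superscripts differ by at least two. Hence $e^I$ is the only 2-admissible monomial in $\omega_I$.

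It follows that the 2-admissible monomials in the $l$-th term of (2) are those in the argument of $\omega$. For $l\ge1$, their second and third largest superscripts differ by at least two. Hence $e^I$ is the only 3-admissible monomial in $w_I$. Thus
$$
\omega_I(e_J)=\delta_{IJ}\quad(I,J\text{ 2-admissible}),\qquad
w_I(e_J)=\delta_{IJ}\quad(I,J\text{ 3-admissible}).
\tag{9}
$$
The $e_J\in A_q$ are cycles, so the classes of our cocycles are linearly independent. By Lemmas 1 and 2, their number in weight $k$ is $\dim H^q_k$. They therefore form a basis.

*Degrees $q<s$.* For both algebras $H^0=K$. Also $H^1=\langle e^1,e^2\rangle$, since the commutator ideal is $\langle e_3,e_4,\dots\rangle$.

It remains to find $H^2(\mathfrak m_2)$. For $q=2$ in (3), we have $g_1,g_2\in x^3K[x]$ and $h\in K$. The cycle condition $xg_1+x^2g_2+hx^3=0$ means that $h=0$ and $g_1=-xg_2$. Write $g_2=\lambda x^3+xg$ with $\lambda\in K$ and $g\in A_1$. Then
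$$
c-\partial(e_1\wedge e_2\wedge g)\in\lambda(e_2\wedge e_3-e_1\wedge e_4)+A_2 .
$$
Since $A_2=K\Delta_2+p_1A_2+p_2A_2$, the cycles $e_2\wedge e_3-e_1\wedge e_4$ and $\Delta_2=e_3\wedge e_4$ span $H_2$. The forms $e^2\wedge e^3$ and $e^3\wedge e^4-e^2\wedge e^5$ are closed by (5) and dual to these cycles, so their classes form a basis of $H^2$. This proves (A) and (C).

### Step 5. Products

By (9), a homogeneous cocycle $\varphi$ of degree $q\ge s$ satisfies
$$
[\varphi]=\sum_I\varphi(e_I)[\omega_I]\quad\text{for }\mathfrak m_0,\qquad
[\varphi]=\sum_I\varphi(e_I)[w_I]\quad\text{for }\mathfrak m_2,
\tag{10}
$$
where $I$ runs over the $s$-admissible $q$-tuples. To compute a product, one therefore keeps only its admissible monomials.

A multiple of $e^1$ has no admissible monomials. Also $e^2\wedge\omega_I=\omega(e^2\wedge e^I)$, because $D_1e^2=0$. The remaining product in (B) is
$$
\sum_{l,m\ge0}(-1)^{l+m}D_1^l\alpha\wedge e^{i+1+l}\wedge D_1^m\beta\wedge e^{j+1+m}.
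$$
All superscripts in $D_1^l\alpha$ and $D_1^m\beta$ are at most $j$. Consider the nonzero monomials, after sorting their factors.

- If $m=0$, they contain $e^j\wedge e^{j+1}$. They are 2-admissible exactly when $i+1+l\le j+2$. This gives the first sum in (B).
- If $m\ge1$, they are 2-admissible exactly when $i+1+l$ and $j+1+m$ differ by one, that is, when $l=j-i+m\mp1$. Moving $e^{i+1+l}$ past $D_1^m\beta$ makes the total sign $\varepsilon$. When $l=j-i+m+1$, the last two factors must also be swapped. This gives the second and third sums.

This proves (B) and completes the proof of the theorem. ∎

Together with $e^1\wedge e^2=de^3$, formula (10) also determines all products in $H^*(\mathfrak m_2)$. For example, the classes of $e^1$, $e^2$ and $e^2\wedge e^3$ annihilate every class of positive degree, while $[e^3\wedge e^4-e^2\wedge e^5]\,[w_{5,6,7}]=[w_{3,4,5,6,7}]$.

## 4. Comparison with the printed statement

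Part (C) differs from Theorem 5.5 in the arXiv text of [FM] by two corrections and one convention.

1. The sum (2) is printed there with $l\ge1$. It must start at $l=0$, as it does in their Example 5.6 and Corollary 5.7. Otherwise $w_{3,4,5}$ would be zero.

2. The weight shift is printed as $q(q+1)/2$, which would give $H^3_9(\mathfrak m_2)\neq0$. The shift $q(q+3)/2$ obtained in (4) agrees with their Corollary 5.7, where $H^3$ starts in weight $12$, and with the generating function that follows it.

3. They write $\operatorname{ad}e_2^*$ for $D_2$, and define it with $e^3\mapsto e^1$ and $e^4\mapsto0$. Since $\omega$ is defined only inside $E$, terms containing $e^1$ are dropped, as in their Example 5.6. Our choice $D_2e^4=e^2$ matches their Corollary 5.7.

The choice $D_2e^4=0$ gives the same cohomology classes. Indeed, $D_1$ and both versions of $D_2$ preserve the ideal $e^2\wedge E$, and the two versions agree modulo this ideal. So the two versions of $w_I$ differ by a linear combination of forms $e^2\wedge\omega_J$. These are closed by (5) and Lemma 3. They contain no 3-admissible monomial, so they are exact by (10).
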